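# A short proof of the classification of solvable rational extensions of the harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Ullate, Grandati and Milson classified the regular rational extensions of the harmonic oscillator that are solvable by polynomials. Their proof establishes trivial monodromy and then quotes the theorems of Oblomkov and Krein–Adler. We give a short, self-contained proof that does not use monodromy. Linear algebra produces an intertwining operator with a regular singular point at infinity, and Liouville's theorem shows that its kernel is spanned by Hermite polynomials. Integration by parts and Parseval's identity settle regularity.

## 1. The theorem

Write $\partial=d/dx$ and $\mathbb N=\{0,1,2,\dots\}$. The degree of a rational function is the degree of its numerator minus that of its denominator, and $O(\cdot)$ refers to behaviour at infinity.

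A *regular rational extension* is a real rational function $U=x^2+O(1/x)$ without real poles. It is *solvable by polynomials* if there are functions $\mu,\zeta$ and, for all but finitely many $k\in\mathbb N$, polynomials $y_k$ of degree $k$ such that
$$\psi_k(x)=\mu(x)\,y_k(\zeta(x))$$
is an $L^2(\mathbb R)$ eigenfunction of $L=-\partial^2+U$.

As is implicit in [8], the $\psi_k$ are linearly independent. This is automatic if $\zeta$ is continuous and nonconstant. It excludes degenerate choices such as a constant $\zeta$, which would make every $U$ solvable. We assume nothing else about $\mu$ and $\zeta$.

Let $H_k$ be the Hermite polynomials. For a finite set $K\subset\mathbb N$ put
$$W_K=\operatorname{Wr}[H_k:k\in K],\qquad U_K=x^2-2(\log W_K)'',$$
with $W_\emptyset=1$. Call $K$ *paired* if $K=\{k_1,k_1+1,\dots,k_\ell,k_\ell+1\}$ with $\ell\ge0$ and $k_i+1<k_{i+1}$.

**Theorem** ([8, Theorem 1.1]). *The regular rational extensions that are solvable by polynomials are exactly the potentials $U_K$ with $K$ paired.*

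The factor $2$ in $U_K$ is missing, by a misprint, from the statement in the preprint of [8]. It is present in Theorem 4.1 there, from which the statement is deduced.

### Previous proofs

The proof in [8] has three parts.

1. An analysis of order sequences and Frobenius series at the complex poles shows that $L$ has trivial monodromy.
2. Oblomkov's theorem [10], which extends work of Duistermaat and Grünbaum [5], gives $U=U_K$. Its proof constructs an intertwining operator, factors it into first-order Darboux transformations, and identifies the resulting potentials. This includes reducing state-adding transformations to state-deleting ones.
3. The theorem of Krein [9] and Adler [1] decides when $W_K$ has no real zeros. Adler's method, refined in [6], is oscillation theory.

García-Ferrero, Gómez-Ullate and Milson [7] later proved that every exceptional orthogonal polynomial system is a Darboux transform of a classical one. They also use local analysis at the poles, followed by an extension of Oblomkov's argument. These are the simplest proofs I know of.

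### What is new

The theorem is that of [8]. The contribution here is the proof, which replaces all three parts.

1. A stabilizing chain of subspaces replaces the local analysis (§2). We compute no exponents or Frobenius series at the poles of $U$.
2. We choose the intertwiner so that infinity is a regular singular point (§3). Its whole kernel is then polynomial, so no factorization is needed and state-adding transformations never occur. This is the main simplification.
3. Two short positivity arguments replace oscillation theory (§4).

Beyond linear algebra and elementary analysis, we use only the basic properties of Hermite polynomials listed below.

Several ingredients are borrowed. Finding intertwiners by iterating $D\mapsto TD-DT_0$ on a polynomial is an idea of Berest and Chalykh; see [2, 3] and the related constructions in [7, 10]. The intersection of our chain of subspaces is the maximal invariant subspace of [7, §4]. The use of Cramer's rule is from [8], and Lemma 3 is Crum's [4]. Lemma 4(a) is the standard norm computation for Darboux transforms. The proof of Lemma 4(b) adapts the classical cut-off argument for conjugate points in the calculus of variations.

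### Notation

Juxtaposition denotes composition of operators, with functions acting by multiplication. We write $T[f]$ for $T$ applied to $f$. Put
$$T_0=-\partial^2+2x\partial,\qquad L_0=e^{-x^2/2}\,T_0\,e^{x^2/2}=-\partial^2+x^2-1 .$$
Then $T_0[H_k]=2kH_k$ and $H_k'=2kH_{k-1}$. The normalized Hermite functions $h_k=\text{const}\cdot e^{-x^2/2}H_k$ form a real orthonormal basis of $L^2(\mathbb R)$, and $L_0[h_k]=2kh_k$.

## 2. One polynomial clears the poles of all powers

**Proposition 1.** *Let $U$ be a regular rational extension that is solvable by polynomials. Then there are a rational function $w$, constants $E,d\in\mathbb C$ and a monic polynomial $Q$ such that $T=-(\partial+w)^2+U-E$ has the following properties.*

* **(A)** *$T=T_0+\alpha\partial+\beta$, with $\alpha,\beta$ rational, $\alpha=2d/x+O(x^{-2})$ and $\beta=O(1/x)$.*
* **(B)** *The operator $T^jQ$ has polynomial coefficients for every $j\in\mathbb N$.*

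*Proof.* **Step 1: passing to the variable $z=\zeta(x)$.** The span $Y$ of the $y_k$ has finite codimension in $\mathbb C[z]$. So there is a nonzero $y\in Y$ with $zy\in Y$. Then $\phi=\mu\,y(\zeta)\not\equiv0$ and $\zeta\phi$ are linear combinations of eigenfunctions, hence real-analytic. Thus $\zeta$ and $\mu$ are analytic on an interval where $\phi\neq0$. There $\zeta$ is nonconstant, since the $\psi_k$ are analytic and independent.

We may therefore work in a small complex disc on which $\mu\ne0$ and $z=\zeta(x)$ is a coordinate. With $v=\mu'/\mu$, write
$$S=\mu^{-1}L\mu=-(\partial+v)^2+U=-p(z)\partial_z^2-q(z)\partial_z+r(z),$$
so that
$$\zeta'^2=p(\zeta),\qquad v=\frac{q(\zeta)-\zeta''}{2\zeta'},\qquad U=r(\zeta)+v'+v^2. \tag{1}$$

Each $S[y_k]$ is a constant multiple of $y_k$. Cramer's rule, applied to three of these equations, shows that $p,q,r$ are rational. Let $e=\max(\deg p-2,\deg q-1,\deg r)$. For monic $y_k$, the coefficient of $z^{k+e}$ in the expansion of $S[y_k]$ at infinity is a nonzero polynomial in $k$. Hence $e\le0$.

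**Step 2: a chain of subspaces.** The spaces
$$Y_j=\{y\in\mathbb C[z]: S^i[y]\in\mathbb C[z]\text{ for }0\le i\le j\}$$
decrease and contain $Y$. So there is a $J$ with $Y_J\subset Y_j$ for all $j$.

If $g$ is a common denominator of $p,q,r$, then $S$ maps $g^{s+3}\mathbb C[z]$ into $g^s\mathbb C[z]$. Hence $R=g^{3J}$ satisfies $R\,\mathbb C[z]\subset Y_J$, and every $S^jR$ maps polynomials to polynomials. Applying it to $1,z,z^2,\dots$ in turn shows that
$$S^jR\ \text{ has polynomial coefficients in } z \text{ for every } j. \tag{2}$$
In particular $p^jR$ is a polynomial for every $j$. So $p$ is a polynomial, of degree at most $2$.

**Step 3: $\zeta$ is a polynomial, and $\zeta'(x)\neq0$ for $x\in\mathbb C\setminus\{0\}$.** By (1), $\zeta$ solves the linear constant-coefficient equation $2\zeta''=p'(\zeta)$. So it extends to an entire function, and (1) extends meromorphically to $\mathbb C$.

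If $\deg p=2$, then $\zeta$ has a nonzero complex period. By (1) so does $U$, which is impossible. Hence $\zeta$ is a polynomial of degree $1$ or $2$. If $\zeta'(x_0)=0$, then $\zeta$ is even about $x_0$, and by (1) so is $U$. Since $U=x^2+O(1/x)$, this forces $x_0=0$.

**Step 4: normalization.** By (1), $v$ is rational and $v'+v^2=x^2+O(1)$. Hence $v=\pm x+O(1/x)$. Fix $k$ and let $f$ be the polynomial $y_k\circ\zeta$. By analytic continuation,
$$v=\psi_k'/\psi_k-f'/f$$
along $\mathbb R$. Since $\psi_k\in L^2$, the sign is minus. The same identity shows that $w=v-m/x$ is regular at $0$ for some integer $m$.

As $w=-x+O(1/x)$, the function $U-w'-w^2$ has a finite limit $E$ at infinity. Thus
$$T=-(\partial+w)^2+U-E=x^m(S-E)x^{-m}$$
satisfies (A).

Let $Q$ be the monic multiple of $R\circ\zeta$. By (2), Step 3 and $\partial_z=(1/\zeta')\partial$, the coefficients of $T^jQ$ are rational and have no pole outside $0$. They have none at $0$ either, because $w$ and $U$ are regular there. This proves (B). ∎

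## 3. An intertwiner with polynomial kernel

The kernel of a differential operator means its full space of holomorphic solutions on a small disc free of singular points.

**Proposition 2.** *Suppose that $T$ and a monic polynomial $Q$ satisfy (A) and (B). Then there are a nonzero differential operator $D$ with polynomial coefficients, a constant $c$ and a finite set $K\subset\mathbb N$ such that*
$$TD=D(T_0+c),\qquad \ker D=\operatorname{span}\{H_k:k\in K\}.$$

*Proof.* Define a linear map on differential operators by $\delta(B)=TB-BT_0$. From $\partial^jT_0=(T_0+2j)\partial^j$ we get
$$\delta(a\partial^j)=(\alpha a-2a')\,\partial^{j+1}+(T[a]-2ja)\,\partial^j. \tag{3}$$
By (A), a rational function $a=x^i+O(x^{i-1})$ satisfies
$$\alpha a-2a'=2(d-i)x^{i-1}+O(x^{i-2}),\qquad T[a]=2i\,x^i+O(x^{i-1}). \tag{4}$$

**Step 1: choosing an eigenvector of $\delta$.** Define the *total degree* of $\sum a_j\partial^j$ to be $\max_j(j+\deg a_j)$. By (3) and (4), $\delta$ does not increase it.

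Let $N=\deg Q$, and let $M$ be the span of the operators
$$\delta^s(Q)=\sum_{j=0}^s\binom sj\,T^jQ\,(-T_0)^{s-j},\qquad s\in\mathbb N .$$
They have total degree at most $N$ and, by (B), polynomial coefficients. So $M$ is finite-dimensional and $\delta$-invariant.

Write $\equiv$ for equality modulo operators of total degree less than $N$. Put $e_i=x^i\partial^{N-i}$ for integers $i\le N$. Then (3) and (4) give
$$\delta(e_i)\equiv2(2i-N)\,e_i+2(d-i)\,e_{i-1}. \tag{5}$$

Let $i$ be the least integer such that $B\equiv e_i$ for some $B\in M$. It exists because $Q\equiv e_N$, while polynomial coefficients rule out $i<0$. By (5),
$$\delta(B)-2(2i-N)B\equiv 2(d-i)\,e_{i-1},$$
so minimality forces $d=i$.

Put $n=N-d\in\mathbb N$ and $c=2(2d-N)=2(d-n)$. Let $M'$ consist of the elements of $M$ of total degree less than $N$. Then $\delta-c$ maps $M'\oplus\mathbb CB$ into the smaller space $M'$. So there is a nonzero $D\in M$ with $\delta(D)=cD$, that is, $TD=D(T_0+c)$.

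**Step 2: infinity is a regular singular point of $D$.** Write $D=\sum_{j=0}^m a_j\partial^j$ with $a_m\ne0$, and put $a_{-1}=a_{m+1}=0$. By (3), the equation $\delta(D)=cD$ reads
$$T[a_j]-2(d-n+j)\,a_j=2a_{j-1}'-\alpha a_{j-1},\qquad 0\le j\le m+1. \tag{6}$$
Induction on $j$ gives
$$\deg a_j\le d-n+j. \tag{7}$$
Indeed, the right side of (6) has degree at most $d-n+j-2$. If $\deg a_j>d-n+j$, then by (4) the left side has degree exactly $\deg a_j$, a contradiction.

For $j=m+1$, equation (6) says $2a_m'=\alpha a_m$. Hence $\deg a_m=d$ by (4). Now (7) gives $m\ge n$, while the total degree bound $m+d\le N$ gives $m\le n$. Therefore $m=n$ and
$$a_j/a_n=O(x^{j-n}). \tag{8}$$

**Step 3: the kernel.** If $n=0$, take $K=\emptyset$. Otherwise $\ker D$ has dimension $n$, and it is $T_0$-invariant because $DT_0=(T-c)D$.

Let $f\in\ker D$. By Cayley–Hamilton, $\chi(T_0)[f]=0$ for a monic polynomial $\chi$. This differential equation has polynomial coefficients and constant leading coefficient, so $f$ extends to an entire function.

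By (8), the vector $F=(f,xf',\dots,x^{n-1}f^{(n-1)})$ satisfies $|F'|\le C|F|/|x|$ outside some disc. Gronwall's inequality along rays gives $|F|=O(|x|^C)$, uniformly in the direction. By Liouville's theorem, $f$ is a polynomial.

Thus $\ker D$ is a $T_0$-invariant space of polynomials. Since $T_0$ is diagonal in the basis $(H_k)$ with distinct eigenvalues, $\ker D$ is spanned by Hermite polynomials. ∎

*Example.* For $T=T_0+(2/x)\partial$ and $Q=x^2$ we have $d=n=1$ and $c=0$. Here $(\delta-4)(Q)=-2(x\partial-1)$. The operator $D=x\partial-1$ satisfies $TD=DT_0$ and has kernel $\mathbb CH_1$.

## 4. Real zeros of the Wronskian

Fix $K\subset\mathbb N$ with $n$ elements. Put $L_K=-\partial^2+U_K+2n-1$ and
$$A[f]=\frac{\operatorname{Wr}[(h_k)_{k\in K},f]}{\operatorname{Wr}[(h_k)_{k\in K}]}.$$
This is the monic operator of order $n$ whose kernel is spanned by the $h_k$ with $k\in K$. Its coefficients are real polynomials divided by $W_K$. The denominator above is a constant multiple of $e^{-nx^2/2}W_K$, so the coefficient of $\partial^{n-1}$ is $nx-W_K'/W_K$.

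For any operator $B=b\,\partial^m+b_1\partial^{m-1}+\cdots$ and any potentials $V,V_0$, Leibniz's rule gives
$$(-\partial^2+V)B-B(-\partial^2+V_0)=-2b'\,\partial^{m+1}+\big((V-V_0)b-b''-2b_1'\big)\partial^m+\cdots. \tag{9}$$
In particular, an operator that intertwines two Schrödinger operators has constant leading coefficient.

**Lemma 3** (Crum). $L_KA=AL_0$.

*Proof.* By (9), the difference has order less than $n$. It annihilates the $n$ independent functions $h_k$, $k\in K$, so it is zero. ∎

**Lemma 4** (Krein, Adler).

*(a) If $W_K$ has no real zero, then $\prod_{k\in K}(j-k)\ge0$ for all $j\in\mathbb N$.*

*(b) If $K$ is paired, then $W_K$ has no real zero.*

*Proof.* (a) Let $A^*$ be the formal adjoint of $A$. By Lemma 3 and its adjoint, $A^*AL_0=A^*L_KA=L_0A^*A$.

A nonzero real, formally self-adjoint operator has even order. If it commutes with $L_0$, its leading coefficient is constant by (9). So subtracting a real multiple of a power of $L_0$ lowers its order. By induction, $A^*A=P(L_0)$ for a polynomial $P$.

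Comparing leading terms shows that $P$ is monic of degree $n$. Also $P(2k)=0$ for $k\in K$, since $A[h_k]=0$. As $A$ has no real poles, integration by parts gives
$$0\le\int_{\mathbb R}A[h_j]^2\,dx=P(2j)=2^n\prod_{k\in K}(j-k).$$

(b) Here $n=2\ell$. Put
$$P_1(t)=\prod_{i=1}^\ell(t-2k_i),\qquad P_2(t)=\prod_{i=1}^\ell(t-2k_i-2).$$
The number $P_1(2j)P_2(2j)=4^\ell\prod_i(j-k_i)(j-k_i-1)$ is zero for $j\in K$ and positive for all other $j\in\mathbb N$.

Suppose that $W_K(a)=0$ with $a\in\mathbb R$. Then some nonzero real linear combination $f$ of the $h_k$, $k\in K$, satisfies
$$f(a)=f'(a)=\dots=f^{(n-1)}(a)=0 .$$
The operators $P_1(L_0)$ and $P_2(L_0)$ have order $n$. So they can be moved off $f$ by integration by parts on $[a,\infty)$, with no boundary terms. Setting $\gamma_j=\int_a^\infty fh_j\,dx$, we get
$$\int_a^\infty P_s(L_0)[f]\;h_j\,dx=P_s(2j)\,\gamma_j\qquad(s=1,2).$$
Parseval's identity for the two functions $\mathbf 1_{[a,\infty)}P_s(L_0)[f]$, followed by the same integration by parts, gives
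$$\sum_{j\in\mathbb N}P_1(2j)P_2(2j)\,\gamma_j^2=\int_a^\infty P_1(L_0)[f]\;P_2(L_0)[f]\,dx=\int_a^\infty f\;(P_1P_2)(L_0)[f]\,dx=0 .$$

Hence $\gamma_j=0$ for $j\notin K$, so $\mathbf 1_{[a,\infty)}f$ is a finite combination of Hermite functions. It is therefore analytic, and it vanishes on $(-\infty,a)$. Thus $f=0$, a contradiction. ∎

## 5. Proof of the theorem

Let $U$ be a regular rational extension that is solvable by polynomials.

**$U=U_K$ for some $K$.** Take $w,E,D,c,K$ from Propositions 1 and 2. On a small disc put $B=e^{\int w}\,D\,e^{x^2/2}$. Then
$$(L-E-c)B=BL_0,\qquad \ker B=\operatorname{span}\{h_k:k\in K\}.$$
By (9), $B$ has constant leading coefficient, so it is a constant multiple of $A$. Lemma 3 now gives $L-E-c=L_K$. Thus $U-U_K$ is constant. It vanishes at infinity, so $U=U_K$.

**$K$ can be taken paired.** Suppose that $0\in K$. Since $H_0=1$ and $H_k'=2kH_{k-1}$, the polynomial $W_K$ is a constant multiple of $W_{K'}$, where $K'=\{k-1:k\in K,\ k>0\}$ has fewer elements. Repeating this, we may assume that $0\notin K$.

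Every zero of $W_K$ is a pole of $U_K=U$, so $W_K$ has no real zero. Let $s,s+1,\dots,t$ be a maximal run of consecutive integers in $K$. Both $s-1$ and $t+1$ lie in $\mathbb N\setminus K$. By Lemma 4(a), the polynomial $\prod_{k\in K}(X-k)$ is positive at both points. So it has an even number of zeros between them, and the run has even length. Hence $K$ is paired.

**The converse.** Let $K$ be paired, with $n$ elements. By Lemma 4(b), $U_K$ is a regular rational extension. For $j\in\mathbb N\setminus K$, the function
$$A[h_j]=\text{const}\cdot\frac{e^{-x^2/2}}{W_K}\;W_{K\cup\{j\}}$$
is nonzero and square-integrable. By Lemma 3 it is an eigenfunction of $-\partial^2+U_K$.

The Wronskian of $m$ polynomials of distinct degrees $d_1,\dots,d_m$ has degree $\sum d_i-\binom m2$, since the coefficient of that power is a nonzero multiple of the Vandermonde determinant of the $d_i$. Hence
$$\deg W_{K\cup\{j\}}=\deg W_K+j-n,$$
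which takes all but finitely many values in $\mathbb N$. So $U_K$ is solvable by polynomials, with $\zeta=x$ and $\mu=e^{-x^2/2}/W_K$. ∎
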